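\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\An}{\vec{A}_n}
\newcommand{\G}{\vec{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title{A Short Proof that 1D Persistence Modules Lie Inside Indecomposable 2D Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchet and Escolar showed that each finitely supported $1$D persistence module can be obtained by restricting a finitely supported indecomposable $2$D persistence module to a line. We give a short proof that uses no interval decomposition. It rests on one fact of linear algebra: a linear map for which the vectors of a basis and their sum are all eigenvectors is a scalar. A variant places every module on $n$ vertices in the top row of an indecomposable on a grid with $3$ rows and $n+5$ columns. Finally, for $d\geq 2$ the same argument puts any finitely supported $d$D persistence module inside an indecomposable $(d+1)$D one with two layers, where the earlier bound was four.
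\end{abstract}

\noindent\textbf{Keywords} Multidimensional persistence, Indecomposable representations\\
\textbf{Mathematics Subject Classification (2020)} 16G20, 55N31

\section{Introduction}

Persistent homology \cite{elz} owes its diagrams to the fact that a $1$D persistence module splits into intervals \cite{gabriel}. With two parameters there is no comparable description \cite{cz}, and a practical substitute, developed by Lesnick and Wright \cite{lw}, is to study the restrictions of a module to lines. Buchet and Escolar \cite{be-every} discovered that indecomposability of a $2$D module puts no constraint on what is seen along one line. Their main theorem is the following; the terms are defined in Section~\ref{sec:background}.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Every $V\in\rep\An$ is a line restriction of some finitely supported indecomposable $M\in\rep\G$.
\end{restatable}

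The proof in \cite{be-every} decomposes $V$ into intervals and moves their endpoints in two stages, subject to a system of inequalities, until the intervals are strictly nested. One more interval then ties them together. Indecomposability is checked with the description of morphisms between intervals and a lemma ensuring that certain composites of these morphisms do not vanish. Moore \cite{moore} and, independently, Buchet and Escolar \cite{be-whole} extended the theorem to any number of parameters, in both cases by reducing to this construction for rectangles. The paper \cite{be-whole} also lowers the number of rows from four to three, using lines that skip vertices of the grid.

In this work we give a proof in which intervals play no part. Let $E$ be the direct sum of the vector spaces of $V$. Below the row that holds $V$ we put only subspaces of $E$, with inclusions as maps, so that an endomorphism is controlled by a single linear map of $E$. Among these subspaces are the coordinate axes and the diagonal, which force that map to be a scalar. The proof, in Sections~\ref{sec:tools} and~\ref{sec:main}, quotes no other result. Like the original, it works over any field, uses a horizontal line, and yields a module whose endomorphisms are all scalars.

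The ingredients have precedents. The axes and the diagonal form a classical projective frame, and Botnan, Lebovici and Oudot have placed them along an antidiagonal of the grid to obtain indecomposable $2$D modules (see \cite[Section~9]{blo}). The diagonal is also what the ``coning'' step of \cite{be-every} supplies. Passing a scalar from a projective module to its quotient $V$ is the last step in the proof of \cite[Theorem~3.3]{be-whole}. Our contribution is the observation that a frame can be attached directly to such a projective module, beyond the support of $V$. This removes all the work on intervals.

We fix definitions in Section~\ref{sec:background}, record two elementary lemmas in Section~\ref{sec:tools}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The next two sections are complements that the proof does not need. In Section~\ref{sec:minimal} we reach three rows without skipping vertices. In Section~\ref{sec:higher} we treat more parameters and answer a question of \cite{be-whole} on the number of layers.

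\section{Background}\label{sec:background}

Fix a field $K$. A \emph{representation} $M$ of a poset $P$ is a functor from $P$ to finite-dimensional $K$-vector spaces. We write $M(p)$ for its spaces, $M(p\leq q)$ for its maps, and $\rep P$ for the category of representations. The \emph{support} of $M$ is the set of $p$ with $M(p)\neq0$.

An endomorphism $f$ of $M$ is a family of linear maps $f_p:M(p)\to M(p)$ such that
\begin{equation}\label{eq:natural}
  f_q\,M(p\leq q)=M(p\leq q)\,f_p \qquad\text{whenever } p\leq q.
\end{equation}
If $M\neq 0$ and every endomorphism is a scalar, we write $\End(M)=K$. Such an $M$ is indecomposable, because the projection onto a nonzero proper summand is not a scalar.

Let $\An$ be the ordered set $[n]=\{0,\dots,n-1\}$. A \emph{$1$D persistence module} is an object of $\rep\An$, which we extend by zero to all of $\Z$. Let $\G$ be $\Z^2$ with the componentwise order. A \emph{$2$D persistence module} is an object of $\rep\G$. To give one is to give a space at each vertex and a map along each rightward or upward unit edge, such that all unit squares commute. We draw the vertex $(x,y)$ in column $x$ and row $y$.

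\begin{definition}[Line restriction \cite{be-every}]
A \emph{line} is an injective order-preserving map $L:\Z\to\G$. A module $V\in\rep\An$ is a \emph{line restriction} of $M\in\rep\G$ if $V\cong M\circ L$ for some line $L$.
\end{definition}

The only line we use is row $0$, that is, $L(x)=(x,0)$.

\section{Tools}\label{sec:tools}

\begin{lemma}[Frame]\label{lem:frame}
Let $e_1,\dots,e_m$ be a basis of $E$ and let $e_0=e_1+\dots+e_m$. A linear map $\phi:E\to E$ that preserves each of $Ke_0,\dots,Ke_m$ is a scalar.
\end{lemma}
\begin{proof}
Write $\phi(e_i)=c_ie_i$. Then $\sum_{i\geq1}c_ie_i=\phi(e_0)=\sum_{i\geq1}c_0e_i$, so $c_i=c_0$ for all $i$.
\end{proof}

\begin{lemma}[Transport of scalars]\label{lem:transport}
Let $f$ be an endomorphism of $M\in\rep P$, let $p\leq q$, and let $c\in K$.
\begin{enumerate}
\item If $M(p\leq q)$ is injective and $f_q=c\,\id$, then $f_p=c\,\id$.
\item If $M(p\leq q)$ is surjective and $f_p=c\,\id$, then $f_q=c\,\id$.
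\end{enumerate}
\end{lemma}
\begin{proof}
Cancel $M(p\leq q)$ in Eq.~\eqref{eq:natural}.
\end{proof}

\section{Main Construction}\label{sec:main}

We now recall the theorem and prove it.

\mainthm*
\begin{proof}
If $V=0$, let $M$ be $K$ at $(0,-1)$ and zero elsewhere. Otherwise let
\[
  E=V(0)\oplus\dots\oplus V(n-1),
\]
choose a basis $e_1,\dots,e_m$ of $E$, and put $e_0=e_1+\dots+e_m$.

\paragraph{Below the line}
Place the following subspaces of $E$ on the grid:
\[
  V(j)\ \text{ at } (j,-1)\quad(0\leq j<n),
  \qquad
  Ke_i\ \text{ at } p_i=(n+i,\,-2-i)\quad(0\leq i\leq m).
\]
Let $t=(n+m,-1)$. For $p\leq t$, define $M(p)$ as the sum of the subspaces placed at vertices $\leq p$, and take inclusions as maps. The $p_i$ are pairwise incomparable, and they lie strictly lower than and to the right of all the $(j,-1)$. Hence
\[
  M(t)=E,\qquad M(p_i)=Ke_i,\qquad
  M(x,-1)=V(0)\oplus\dots\oplus V(x)\quad(0\leq x<n).
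\]

\paragraph{On the line}
Let row $0$ of $M$ be $V$. For $0\leq x<n$, let the vertical map $\pi_x:M(x,-1)\to V(x)$ be $V(j\leq x)$ on the summand $V(j)$. It is surjective, being the identity on $V(x)$. All remaining spaces and maps are zero.

A unit square whose upper right corner is $\leq t$ consists of inclusions, so it commutes. Any other square has the zero space at its upper right or lower left corner, unless its upper right corner is $(x,0)$ with $0<x<n$. In that case both paths send $v\in V(j)$, where $j<x$, to $V(j\leq x)v$. So $M\in\rep\G$. Its support lies in $[0,n+m]\times[-2-m,0]$, and its restriction to row $0$ is $V$.

\paragraph{Indecomposability}
Let $f$ be an endomorphism of $M$. By Eq.~\eqref{eq:natural}, the map $f_t:E\to E$ preserves each subspace $M(p_i)=Ke_i$, so $f_t=c\,\id$ for some $c\in K$ by Lemma~\ref{lem:frame}. Every $M(p)$ with $p\leq t$ injects into $M(t)$, and every $\pi_x$ is surjective. By Lemma~\ref{lem:transport}, $f=c\,\id$ at all $p\leq t$, and then also on row $0$. Thus $\End(M)=K$, and $M$ is indecomposable.
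\end{proof}

As an illustration, take $V=(K\to0\to K)$, with $e_1$ spanning $V(0)$ and $e_2$ spanning $V(2)$. The construction gives
\[
\begin{tikzcd}[row sep=1.4em, column sep=1.6em]
  V(0) \rar & 0 \rar & V(2) \\
  Ke_1 \rar \uar{\pi_0} & Ke_1 \rar \uar & E \rar \uar{\pi_2} & E \rar & E \rar & E \\
  & & & Ke_0 \rar \uar & E \rar \uar & E \uar \\
  & & & & Ke_1 \rar \uar & E \uar \\
  & & & & & Ke_2 \uar
\end{tikzcd}
\]
where the spaces not shown are zero and $t$ is the right end of the second row.

\section{A minimal construction}\label{sec:minimal}

The module above has $m+3$ rows. Two rows do not suffice in general \cite[Theorem~4.2]{be-whole}, but three do if we replace the frame by a Jordan block. The replacement is adapted from the indecomposables on the $2\times5$ grid in \cite{be-large}, with one extra vertex that leaves only scalar endomorphisms. The resulting grid depends on $n$ alone, however large the spaces of $V$ are.

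\begin{theorem}\label{thm:three}
Every $V\in\rep\An$ is row $0$ of some $M\in\rep\G$ that is supported in $[0,n+4]\times[-2,0]$ and has $\End(M)=K$.
\end{theorem}
\begin{proof}
As before we may assume $V\neq0$. Keep $E$, its basis and the maps $\pi_x$, and write $F(x)=V(0)\oplus\dots\oplus V(x)$, so that $F(n-1)=E$. Define $J:E\to E$ by $Je_1=0$ and $Je_i=e_{i-1}$ for $i>1$. Let $\lambda:E\to K$ be the first coordinate; then $\lambda,\lambda J,\dots,\lambda J^{m-1}$ are the $m$ coordinates. Set
\[
  a(u)=(u,0),\qquad b(v)=(0,v),\qquad s(u,v)=u+v,\qquad r(u,v)=u+Jv,
\]
and let $M$ be the following diagram, with inclusions between the $F(x)$:
\[
\begin{tikzcd}[column sep=1.4em]
  V(0) \rar & \cdots \rar & V(n-1) \\
  F(0) \rar \uar{\pi_0} & \cdots \rar & F(n-1) \rar{a} \uar{\pi_{n-1}}
    & E^2 \rar{\id} & E^2 \rar{s} & E \\
  & & & E \rar{b} \uar{b} & E^2 \rar{\id} \uar{\id} & E^2 \rar{r} \uar{s}
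    & E \rar{\lambda} & K.
\end{tikzcd}
\]
The squares between the upper two rows commute as in Section~\ref{sec:main}. The two squares drawn between the lower two rows commute by inspection. Every other square has the zero space at its upper right or lower left corner.

An endomorphism $f$ of $M$ acts by one and the same map $\phi$ on the four copies of $E^2$, since they are joined by identities. This map preserves the images of $a$ and $b$, so $\phi=\alpha\oplus\beta$. It preserves $\Ker s=\{(-v,v)\}$, so $\alpha=\beta$. It preserves $\Ker r=\{(-Jv,v)\}$, so $\alpha J=J\alpha$. If $f$ acts by $c$ on the last space $K$, then $\lambda r\phi=c\lambda r$, and hence $\lambda\alpha=c\lambda$. Therefore
\[
  \lambda J^k\alpha=\lambda\alpha J^k=c\,\lambda J^k\qquad\text{for all }k,
\]
which says that $\alpha=c\,\id$. Each space in the lower two rows injects into, or is a quotient of, a copy of $E^2$, and the $\pi_x$ are surjective. Lemma~\ref{lem:transport} gives $f=c\,\id$.
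\end{proof}

\section{$d$D persistence modules}\label{sec:higher}

A $d$D persistence module is a representation of $\Z^d$. A \emph{layer} of a $(d+1)$D module is its restriction to a hyperplane on which the last coordinate is constant. Buchet and Escolar realize every finitely supported $d$D module as a hyperplane restriction of an indecomposable with four nonzero layers, and they leave open whether four is the minimum when $d>1$ \cite[Section~1]{be-whole}. It is not: with two or more parameters, the frame fits in the same layer as the spaces that cover $V$.

\begin{theorem}\label{thm:higher}
Let $d\geq2$ and let $V\in\rep\Z^d$ have finite support. There is a surjection $\pi:W\to V$, where $W\in\rep\Z^d$ has finite support and $\End(W)=K$. The $(d+1)$D module $M$ with consecutive layers $W$ and $V$, joined by $\pi$, and all other layers zero, has $\End(M)=K$.
\end{theorem}
\begin{proof}
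If $V=0$, let $W$ be $K$ at a single vertex. Otherwise translate the support of $V$ into $B=[n]^d$ for some $n$. Let $E=\bigoplus_{z\in B}V(z)$ and choose $e_0,\dots,e_m$ as in Lemma~\ref{lem:frame}. Place $V(z)$ at $z$ for $z\in B$, and place $Ke_i$ at $p_i=(n+i,-1-i,0,\dots,0)$. Let $t=(n+m,n-1,\dots,n-1)$. For $p\leq t$, define $W(p)$ as the sum of the subspaces placed at vertices $\leq p$, with inclusions as maps, and let $W$ be zero elsewhere. Then $W$ is a finitely supported representation with $W(t)=E$ and $W(p_i)=Ke_i$. Lemmas~\ref{lem:frame} and~\ref{lem:transport} give $\End(W)=K$, as in Section~\ref{sec:main}.

For $p\in B$, the space $W(p)$ is the direct sum of the $V(z)$ with $z\in B$ and $z\leq p$. Let $\pi_p$ be $V(z\leq p)$ on the summand $V(z)$, and let $\pi_p=0$ for $p\notin B$. Each $\pi_p$ is surjective. We check that $\pi_qW(p\leq q)=V(p\leq q)\pi_p$ for $p\leq q$. If $q\notin B$, then $V(q)=0$. If $q\in B$ and $p\notin B$, then $p$ has a negative coordinate and its first coordinate is less than $n$, so $W(p)=0$. If $p,q\in B$, both sides equal $V(z\leq q)$ on $V(z)$.

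Thus $\pi$ is a morphism and $M$ is a representation. An endomorphism of $M$ is a scalar on $W$, and it is the same scalar on $V$ by Lemma~\ref{lem:transport}.
\end{proof}

When $V$ is required to be one of the layers, two is optimal, since a decomposable $V$ cannot be the only layer of an indecomposable.

\section{Discussion}

The earlier constructions keep track of the summands of $V$, or of a cover of $V$, and modify them until there are no morphisms between distinct ones. The proof given here shows that this is unnecessary. It is enough to cover $V$ by subspaces of one vector space $E$ and to make $E$ rigid in a part of the grid that lies away from $V$. That part depends on $V$ only through the number $\dim E$.

We have not revisited the other results of \cite{be-every}, on holes in supports and on a single module containing all $1D$ modules. Nor do we claim that the width $n+5$ in Theorem~\ref{thm:three} is the least possible.

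\end{document}
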